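# On a discretization of the bendings of quadrics. A geometric approach to Adler's equation Q4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We discretize the surfaces isometric to a one-sheeted hyperboloid. The vertex stars of the discrete surfaces are congruent to planar stars determined by a sequence of confocal quadrics. We prove that these nets are governed by Adler's equation Q4. Over the complex numbers, the general equation Q4 arises in this way. The equation is derived by linear algebra, which also gives a consistent analog of Q4 for confocal quadrics in every odd dimension. For real rulings it never becomes singular. The nets have exactly the Gaussian curvature of the hyperboloid, and they approximate every smooth bending, in every asymptotic parametrization, to second order.

## 1. Introduction

The description of all surfaces isometric to a given quadric, called its *bendings*, was a central problem of differential geometry around 1900. The simplest instance is that of pseudospherical surfaces, the bendings of an imaginary sphere. In 1906 Bianchi extended their Bäcklund transformation and its permutability theorem to general quadrics [4]. The parameter of his transformation is a confocal quadric, and the theory rests on Ivory's theorem.

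Discrete pseudospherical surfaces are a model case of discrete differential geometry. They are described by Hirota's equation [7] and approximate their smooth counterparts [6]. Confocal quadrics were discretized by Bobenko, Schief, Suris and Techter [8]. In their construction, neighboring vertices satisfy bilinear relations attached to classical confocal quadrics, and a sequence of such quadrics takes the place of a parametrization. We apply this principle to bendings. A deformation of a different kind, which preserves the circular sections of a discrete ellipsoid, is studied in [15].

On the algebraic side, the classification of consistent equations on quadrilaterals [2] is headed by Adler's equation Q4 [1, 3]. It was found as the superposition formula of the Krichever–Novikov equation, and its parameters lie on an elliptic curve. Its geometric interpretation is described as a long-standing problem in [5], where a special case is realized by orthogonal ring patterns.

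In this paper we show that Q4 is the equation of discrete bendings of a general quadric.

- Discrete bendings of a hyperboloid correspond to nets of its rulings which solve a consistent quad-equation. Arbitrary initial rulings give a solution on the whole lattice, and the nets satisfy an exact Theorema Egregium (Theorems 4.5 and 5.3).
- This equation is Q4. The modulus is determined by the axes of the quadric, and the lattice parameters label confocal quadrics (Theorem 6.2).
- Every smooth bending is a limit of discrete ones, with an error of second order (Theorem 7.1).

The underlying configuration is Bianchi's. He found the rigid motion between pairs of rulings, and his permutability theorem contains the closing of one quadrilateral. Dincă [11, 13] gave a modern account, expressed the closing as a homography between four rulings, treated the cube, and proposed to regard these configurations as a discretization. He also extended Bianchi's transformation to higher dimensions [12]. In dimension three, Theorem 4.5 and the direct part of Theorem 5.3 are therefore a new proof and a global form of their results. To our knowledge, the identification with Q4, the equation in the generality of Section 4, and the approximation theorem are new.

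Section 2 collects the classical facts, and Section 3 defines discrete bendings. In Section 4 we derive the equation of rulings in arbitrary dimension. Section 5 constructs the nets, Section 6 identifies the equation with Q4, and Section 7 treats the continuum limit. The algebraic results also hold over $\mathbb C$ for generic data. Real nets require real asymptotic lines, so we make no claim about real bendings of ellipsoids.

## 2. Classical bendings of a hyperboloid

Fix $a_1>a_2>0>a_3$, set $A=\operatorname{diag}(a_1,a_2,a_3)$, and consider the confocal hyperboloids
$$
Q(\lambda)=\Big\{x\in\mathbb R^3:\ \sum_k\frac{x_k^2}{a_k+\lambda}=1\Big\},\qquad \lambda\in I=(-a_2,-a_3).
$$
We write $Q=Q(0)$. The projective closures of these hyperboloids are pairwise disjoint. Indeed, the difference of two homogeneous equations gives $\sum_k x_k^2/((a_k+\lambda)(a_k+\mu))=0$, where all denominators are positive.

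*Ivory's affinity* from $Q$ to $Q(\lambda)$ is
$$
x\mapsto x^\lambda=J(\lambda)x,\qquad J(\lambda)=\operatorname{diag}(j_1,j_2,j_3),\qquad j_k=\sqrt{1+\lambda/a_k}.
$$
For $x,y\in Q$ we have $|x^\lambda|^2=|x|^2+\lambda$ and $x^\lambda\cdot y^\mu=x^\mu\cdot y^\lambda$. This gives Ivory's theorem,
$$
|x^\lambda-y^\mu|=|x^\mu-y^\lambda|. \tag{2.1}
$$
If $x,y$ lie on one ruling, then $(x-y)\cdot A^{-1}(x-y)=0$, and hence $|x^\lambda-y^\lambda|=|x-y|$.

The vector $p=A^{-1}x$ is normal to $Q$ at $x$, and the Gaussian curvature is
$$
K(x)=-\frac1{c^4|p|^4},\qquad c=(-a_1a_2a_3)^{1/4}.
$$
For $x,x'\in Q$ we write $x\sim_\lambda x'$ if $x'^\lambda$ lies in the tangent plane $T_xQ$, that is, if
$$
\sum_k \frac{j_k\,x_kx_k'}{a_k}=1. \tag{2.2}
$$
This relation is symmetric in $x$ and $x'$.

A *smooth bending* is a pair of smooth immersions $x:\Omega\to Q$ and $f:\Omega\to\mathbb R^3$ which induce the same metric. Since $K<0$, the surface $f$ locally has asymptotic coordinates $(\xi,\eta)$. We take $\Omega=[0,L_1]\times[0,L_2]$ to be a rectangle in such coordinates.

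By a *motion* we mean an orientation-preserving isometry of $\mathbb R^3$, and a subscript $*$ denotes the linear part. There is a unique motion $g(\xi,\eta)$ with $f=gx$ and $df=g_*dx$. The normal field $\nu=c\,g_*p$ of $f$ has length $(-K)^{-1/4}$. After interchanging $\xi$ and $\eta$ if necessary, it satisfies the classical Lelieuvre formulas
$$
f_\xi=\nu\times\nu_\xi,\qquad f_\eta=-\nu\times\nu_\eta. \tag{2.3}
$$

We shall use the Lorentzian metric
$$
\gamma=\frac{dx\cdot A^{-1}dx}{|p|^2}
$$
on $Q$, which is familiar from the theory of geodesic equivalence [16]. The next lemma is essentially classical.

**Lemma 2.1.** *For a smooth bending, $\partial_\eta\,\gamma(x_\xi,x_\xi)=0$ and $\partial_\xi\,\gamma(x_\eta,x_\eta)=0$.*

*Proof.* Write $x_{\xi\eta}=\Gamma^1x_\xi+\Gamma^2x_\eta+\mu p$. The coefficients $\Gamma^1,\Gamma^2$ are Christoffel symbols of the common metric. The Codazzi equations of $f$ in asymptotic coordinates give
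$$
\Gamma^1=-\tfrac14\partial_\eta\log(-K)=\partial_\eta\log|p|,\qquad \Gamma^2=\partial_\xi\log|p|.
$$
Put $b=p_\xi\cdot x_\eta=p_\eta\cdot x_\xi$. Differentiating $p\cdot x_\xi=0$ gives $\mu=-b/|p|^2$. Hence
$$
\tfrac12\partial_\eta(p_\xi\cdot x_\xi)=p_\xi\cdot x_{\xi\eta}=\Gamma^1\,p_\xi\cdot x_\xi+\Gamma^2b+\mu|p|^2\Gamma^2=\Gamma^1\,p_\xi\cdot x_\xi .
$$
This is the first identity. The second follows by symmetry. ∎

## 3. Discrete bendings

Let $m\ge2$. To every edge $[n,n+e_i]$ of $\mathbb Z^m$ we assign a parameter $\lambda_i(n_i)\in I$. We call the parameters *admissible* if they are nonzero and $\lambda_i(n_i)\ne\lambda_j(n_j)$ whenever $i\ne j$. Throughout, $\mathbb Z^m$ may be replaced by a box containing the origin.

**Definition 3.1.** A pair of nets $x:\mathbb Z^m\to Q$ and $f:\mathbb Z^m\to\mathbb R^3$ is a *discrete bending* of $Q$ if the following two conditions hold.

(i) On every edge $[n,n']$ with parameter $\lambda$ we have $x(n)\sim_\lambda x(n')$.

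(ii) For every vertex $n$ there is a motion $g(n)$ such that
$$
f(n)=g(n)\,x(n),\qquad f(n')=g(n)\,x(n')^\lambda\quad\text{for all neighbors } n' \text{ of } n.
$$

Thus the vertex star of $f$ at $n$ is congruent to a star in the plane $T_{x(n)}Q$, and $f$ is a discrete asymptotic net. The edge lengths and corner angles of $f$ depend only on the net $x$ and the parameters. By (2.1), the two stars containing an edge assign the same length to it.

For $m=3$, two consecutive layers are related as in Bianchi's transformation. The segment joining corresponding points lies in both tangent planes, and it ends on a confocal quadric carried along by $g$. The case $m=4$ contains the permutability of two such transformations.

We use subscripts for shifts, so that $x,x_1,x_{12},x_2$ is an elementary quadrilateral.

## 4. The equation of rulings

### 4.1. A consistent equation on Grassmannians

Let $V$ be a real or complex vector space of even dimension, and let $B$ be an operator on $V$. Consider invertible operators $J_r$ which commute with each other and with $B$, and which satisfy
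$$
J_r^2=1+\lambda_rB
$$
with distinct numbers $\lambda_r$. A *marked subspace* is a pair $(\ell,J_r)$, where $\ell\subset V$ has half dimension. In this subsection we assume, for the pairs of subspaces which occur, that
$$
J_r\ell\cap J_s\ell'=0\qquad(r\ne s). \tag{4.1}
$$

Given three marked subspaces $(\ell_r,J_r)$, $r=0,1,2$, consider the solutions of
$$
J_0X_0+J_1X_1+J_2X_2=0,\qquad X_r\in\ell_r. \tag{4.2}
$$
By (4.1), each of the vectors $X_r$ can be prescribed arbitrarily and determines the other two. Define $Y$ by
$$
J_2Y=(\lambda_2-\lambda_0)J_1X_0+(\lambda_2-\lambda_1)J_0X_1. \tag{4.3}
$$
By (4.1) again, these vectors $Y$ fill a subspace of half dimension. We denote it by
$$
\ell^*=\Phi\big((\ell_0,J_0),(\ell_1,J_1),(\ell_2,J_2)\big).
$$

**Lemma 4.1.** *Formula (4.3) remains true under all permutations of the indices. In particular, $\Phi$ is symmetric in its three arguments.*

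*Proof.* Put $P_r=J_rX_r$. Using $P_0+P_1+P_2=0$, we find
$$
\begin{aligned}
J_0J_1J_2Y&=(\lambda_2-\lambda_0)(1+\lambda_1B)P_0+(\lambda_2-\lambda_1)(1+\lambda_0B)P_1\\
&=-(\lambda_0P_0+\lambda_1P_1+\lambda_2P_2)+B(\lambda_1\lambda_2P_0+\lambda_0\lambda_2P_1+\lambda_0\lambda_1P_2).
\end{aligned}
$$
The last expression is symmetric. ∎

To two marked subspaces we attach the operator $M_{01}(\mu)=M_{10}(\mu)$, which is defined by
$$
J_0X_0\mapsto(\mu-\lambda_0)J_1X_0,\qquad J_1X_1\mapsto(\mu-\lambda_1)J_0X_1\qquad(X_r\in\ell_r).
$$
Equations (4.2) and (4.3) give
$$
J_2\ell^*=M_{01}(\lambda_2)\,J_2\ell_2. \tag{4.4}
$$

**Lemma 4.2.** *Let $M'(\mu)$ be the operator attached to $(\ell_1,J_0)$ and $(\ell^*,J_2)$. Then*
$$
M'(\mu)M_{01}(\mu)=(\mu-\lambda_0)M_{12}(\mu). \tag{4.5}
$$

*Proof.* Both sides map $J_1X_1$ to $(\mu-\lambda_0)(\mu-\lambda_1)J_2X_1$. For $J_2X_2$, equations (4.2) and (4.3) give
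$$
(\lambda_2-\lambda_0)M_{01}(\mu)J_2X_2=-(\mu-\lambda_0)J_2Y+(\mu-\lambda_2)(\lambda_0-\lambda_1)J_0X_1.
$$
The operator $M'(\mu)$ maps the right-hand side to
$$
(\mu-\lambda_0)(\mu-\lambda_2)\big[-J_0Y+(\lambda_0-\lambda_1)J_2X_1\big].
$$
By Lemma 4.1, the bracket equals $(\lambda_2-\lambda_0)J_1X_2$. Thus the two sides of (4.5) agree on $J_1\ell_1\oplus J_2\ell_2=V$. ∎

Now put $J_0=1$ and $\lambda_0=0$. The *equation of rulings* on an elementary quadrilateral is
$$
\ell_{ij}=\Phi\big((\ell,1),(\ell_i,J_i),(\ell_j,J_j)\big). \tag{4.6}
$$
Interchanging the two subspaces in $M_{01}$ replaces this operator by a multiple of its inverse. By (4.4) and Lemma 4.1, equation (4.6) therefore has all symmetries of the square. For $B=0$ and $J_i=1$ it is the matrix cross-ratio equation of [9].

**Theorem 4.3.** *Equation (4.6) is consistent around the cube. The three values of $\ell_{123}$ coincide and do not depend on $\ell$:*
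$$
\ell_{123}=\Phi\big((\ell_1,J_1),(\ell_2,J_2),(\ell_3,J_3)\big).
$$

*Proof.* Compute $\ell_{123}$ from $\ell_1,\ell_{12},\ell_{13}$. By (4.4) and (4.5),
$$
J_3\ell_{123}=M'(\lambda_3)J_3\ell_{13}=M'(\lambda_3)M_{01}(\lambda_3)J_3\ell_3=M_{12}(\lambda_3)J_3\ell_3 .
$$
This is the stated formula, and it is symmetric in $1,2,3$. ∎

### 4.2. Rulings of confocal quadrics

Suppose that $V$ carries a non-degenerate symmetric bilinear form $q$ for which $B$ and the $J_r$ are self-adjoint. A *ruling* is an isotropic subspace of half dimension.

**Lemma 4.4.** *If $\ell_0,\ell_1,\ell_2$ are rulings, then so is $\ell^*$.*

*Proof.* Put $q_\mu(X,Y)=q(X,(1+\mu B)^{-1}Y)$. For $X,X'$ in one ruling,
$$
q_\mu(J_rX,J_rX')=(\lambda_r-\mu)\,q\big(X,B(1+\mu B)^{-1}X'\big).
$$
Moreover, $q_\mu(J_0X_0,J_1X_1)=q_\mu(J_1X_0,J_0X_1)$. These identities show that $M_{01}(\mu)$ multiplies the form $q_\mu$ by $(\mu-\lambda_0)(\mu-\lambda_1)$. A subspace $\ell$ is $q$-isotropic exactly when $J_2\ell$ is $q_{\lambda_2}$-isotropic. The claim follows from (4.4). ∎

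Let $N$ be odd, and let the diagonal matrix $A$ have $(N+1)/2$ positive and $(N-1)/2$ negative entries. Define $Q(\lambda)$ and $J(\lambda)$ as in Section 2, on the interval $I\ni0$ where no $a_k+\lambda$ changes sign. Disjointness and Ivory's theorem hold with the same proofs.

Take homogeneous coordinates $X=(x,t)\in V=\mathbb R^{N+1}$ and put
$$
q(X,X')=x\cdot A^{-1}x'-tt',\qquad BX=(A^{-1}x,0),\qquad JX=(J(\lambda)x,t).
$$
Then $J^2=1+\lambda B$, and the rulings are the maximal projective subspaces of $Q$. Relation (2.2) reads $q(X,JX')=0$.

For two rulings $\ell,\ell'$ and $\lambda\ne0$, define the linear map $G(\ell,\ell')$ by
$$
Y\mapsto JY\quad(Y\in\ell'),\qquad JY\mapsto Y\quad(Y\in\ell).
$$
It preserves $t$, so it is an affine map of $\mathbb R^N$. By Ivory's theorem it preserves all distances between points of $\ell'\cup J\ell$, and these points span $\mathbb R^N$ affinely. Hence it is an isometry. Clearly $G(\ell',\ell)=G(\ell,\ell')^{-1}$.

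**Theorem 4.5.** *Let $N$ be odd and the parameters admissible. Arbitrary rulings of $Q$ prescribed on the coordinate axes of $\mathbb Z^m$ extend uniquely to a net of rulings which solves (4.6). On every elementary quadrilateral,*
$$
G(\ell,\ell_i)\,G(\ell_i,\ell_{ij})=G(\ell,\ell_j)\,G(\ell_j,\ell_{ij}). \tag{4.7}
$$

*Proof.* Distinct quadrics $Q(\lambda)$ are disjoint, so (4.1) holds for all rulings. Construct $\ell(n)$ in each orthant by induction on $\sum_i|n_i|$, using Lemma 4.4. By Theorem 4.3, two pairs of directions with a common index give the same value. Any two pairs are linked by such pairs, so $\ell(n)$ is well defined.

The coefficient of $\mu$ in $M_{01}(\mu)$ is $G(\ell,\ell_1)^{-1}$. The right-hand side of (4.5) is symmetric in $1$ and $2$. Comparing the coefficients of $\mu^2$ gives (4.7). ∎

The operators $J(\lambda)$ are parametrized by the curve $j_k^2=1+\lambda/a_k$, $1\le k\le N$. For distinct $a_k$, the Riemann–Hurwitz formula gives its genus as $1+2^{N-2}(N-3)$. From now on $N=3$, and this curve is elliptic.

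## 5. Construction of discrete bendings

Let $X,W$ be a basis of a ruling $\ell$. There is a sign $\chi(\ell)=\pm1$ such that, for all $U,U'\in V$,
$$
\det(X,W,U,U')=\chi(\ell)\,c^2\big[q(X,U)q(W,U')-q(X,U')q(W,U)\big]. \tag{5.1}
$$
Indeed, both sides are skew forms in $U,U'$ with kernel $\ell$. The factor is found from the Gram determinant, since $\det q=c^{-4}$. The sign $\chi$ distinguishes the two families of rulings.

Let $(X',W')$ be a basis of $\ell'$. For a self-adjoint operator $S$ put
$$
\Delta(S)=q(X,SX')\,q(W,SW')-q(X,SW')\,q(W,SX').
$$
With $\chi=\chi(\ell)$ and $\chi'=\chi(\ell')$, formula (5.1) gives
$$
\det(X,W,SX',SW')=\chi c^2\Delta(S),\qquad \det(SX,SW,X',W')=\chi'c^2\Delta(S). \tag{5.2}
$$
Taking $S=J_r^{-1}J_s$, we see that the coefficient of $\mu$ in $M_{rs}(\mu)$ has determinant $\chi(\ell_r)\chi(\ell_s)$. Therefore $\det G(\ell,\ell')=\chi\chi'$, and (4.5) implies
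$$
\chi(\ell_{12})=\chi(\ell)\chi(\ell_1)\chi(\ell_2). \tag{5.3}
$$

### 5.1. One edge

Let $x\sim_\lambda x'$ with $\lambda\ne0$, and let $p,p'$ be the normals at $x,x'$. Put
$$
e=x'^\lambda-x,\qquad e'=x'-x^\lambda,\qquad C=j_1j_2j_3\sum_k\frac{x_kx_k'}{a_k^2\,j_k}.
$$
Denote by $\rho$ and $\rho'$ the reflections in $T_xQ$ and $T_{x'}Q$.

**Lemma 5.1.** *For each sign $\tau$ there is a unique motion $G^\tau=G^\tau(x,x')$ with*
$$
G^\tau x'=x'^\lambda,\qquad G^\tau x^\lambda=x,\qquad p\cdot G^\tau_*p'=C,\qquad c^2\,p\times G^\tau_*p'=\tau e. \tag{5.4}
$$
*For rulings $\ell\ni x$ and $\ell'\ni x'$, the map $G(\ell,\ell')$ equals $G^{\chi'}$ if $\chi=\chi'$, and $G^{\chi'}\rho'$ otherwise. Moreover,*
$$
\rho\,G^\tau\rho'=G^{-\tau},\qquad G^\tau(x',x)=G^\tau(x,x')^{-1}. \tag{5.5}
$$

*Proof.* Conditions (5.4) prescribe the images of two distinct points and of the vector $p'\perp e'$. This gives uniqueness.

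Put $G=G(\ell,\ell')$. It satisfies the first two conditions. We show that $\chi\chi'G_*p'$ satisfies the last two with $\tau=\chi'$. Use the bases $X=(x,1)$, $W$ of $\ell$ and $X'=(x',1)$, $W'=(w',0)$ of $\ell'$. Since $q(X,JX')=0$,
$$
0\ne\Delta(J)=-q(X,JW')\,q(W,JX').
$$

*The vector product.* The vectors $e'$ and $w'$ are tangent at $x'$. For $y\in\mathbb R^3$ and $Y=(y,0)$, formula (5.1) gives
$$
\det(e',w',y)=-\det(X',W',JX,Y)=\chi'c^2q(X,JW')\;p'\cdot y .
$$
Thus $e'\times w'=\chi'c^2q(X,JW')\,p'$. Apply $G_*$, which maps $e'$ to $e$ and $w'$ to $Jw'$:
$$
e\times Jw'=\chi'c^2q(X,JW')\;\chi\chi'G_*p'.
$$
Since $p\cdot e=0$, we have $p\times(e\times Jw')=q(X,JW')\,e$. The last condition in (5.4) follows.

*The scalar product.* Consider the linear form $\pi(Z)=q(X',G^{-1}Z)$. Then $\pi(BX)=p\cdot G_*p'$. The form $\pi$ vanishes on $J\ell'$, so $\pi=q(J^{-1}Y',\cdot\,)$ for some $Y'=\alpha X'+\beta W'$. On $\ell$ we have $\pi(X)=0$ and $\pi(W)=q(W,JX')$. Cramer's rule gives
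$$
\beta=q(X,J^{-1}X')\,q(W,JX')/\Delta(J^{-1}).
$$
As $\lambda B=J^2-1$, we obtain
$$
\lambda\,\pi(BX)=q(Y',JX)=\beta\,q(X,JW')=-q(X,J^{-1}X')\,\frac{\Delta(J)}{\Delta(J^{-1})}.
$$
Here $q(X,J^{-1}X')=q(X,(J^{-1}-J)X')=-\lambda\,q(X,BJ^{-1}X')$. Also $\Delta(J)/\Delta(J^{-1})=\chi\chi'\det J$ by (5.2). Hence $\pi(BX)=\chi\chi'C$.

This proves existence and the formula for $G(\ell,\ell')$. The first identity in (5.5) is read off from (5.4). The second follows by taking both rulings in the family $\tau$. ∎

We call $\tau$ the *twist* of the edge.

### 5.2. One quadrilateral

**Lemma 5.2.** *Let $\lambda_1,\lambda_2$ be nonzero and distinct. Let $x\sim_{\lambda_1}x_1$ and $x\sim_{\lambda_2}x_2$, where points at infinity are allowed. Choose rulings $\ell,\ell_1,\ell_2$ through these points and define $\ell_{12}$ by (4.6).*

(i) *There is exactly one point $x_{12}\in\ell_{12}$ with*
$$
x_1\sim_{\lambda_2}x_{12},\qquad x_2\sim_{\lambda_1}x_{12}. \tag{5.6}
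$$

(ii) *Fix $\ell$ and $\ell_1$. Every solution $x_{12}\in Q$ of (5.6) arises in this way from one of the two choices of $\ell_2$.*

*Proof.* By (4.1), the plane $X^\perp\supset\ell$ does not contain $J_1\ell_1$. So the relation $\sim_{\lambda_1}$ is a projective isomorphism between $\ell$ and $\ell_1$, and likewise on every edge.

The vectors $J_1X_1$ and $J_2X_2$ are nonzero in the one-dimensional space $X^\perp/\ell$. Scale them so that $J_1X_1+J_2X_2\in\ell$. This is a relation (4.2). By Lemma 4.1,
$$
Y=-\lambda_1J_2X_1-\lambda_2J_1X_2
$$
is a nonzero vector of $\ell_{12}$. Every $X_{12}\in\ell_{12}$ is $q$-orthogonal to $Y$. Hence the two conditions (5.6) are equivalent on $\ell_{12}$, which proves (i).

The vector $Y$ does not depend on the choice of $\ell_2$. By (5.3), the two choices give the two rulings through $Y$. Every solution of (5.6) lies in $Q\cap Y^\perp$, which is the union of these two rulings. This proves (ii). ∎

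### 5.3. The whole net

**Theorem 5.3.** *Let the parameters be admissible.*

(i) *Let $\ell(n)$ solve (4.6), and choose $x(0)\in\ell(0)$. There is a unique net $x(n)\in\ell(n)$ which satisfies (2.2) on all edges. For all but countably many choices of $x(0)$ it has no point at infinity. It then belongs to a discrete bending $(x,f)$ with*
$$
g(n)^{-1}g(n')=G^\tau\big(x(n),x(n')\big),\qquad \tau=\chi(\ell(0))\,\chi(\ell(n))\,\chi(\ell(n')). \tag{5.7}
$$

(ii) *The normals $\nu(n)=c\,g(n)_*p(n)$ satisfy the discrete Lelieuvre formulas*
$$
f(n')-f(n)=\tau\,\nu(n)\times\nu(n'),\qquad |\nu(n)|^{-4}=-K(x(n)). \tag{5.8}
$$

(iii) *Up to a motion, every discrete bending without planar quadrilaterals is obtained as in* (i).

Statement (ii) is the discrete Theorema Egregium. If $\theta$ is the angle between the planes of two neighboring stars, it gives
$$
\frac{\sin^4\theta}{|f(n')-f(n)|^4}=K(x(n))\,K(x(n')).
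$$
This is the exact counterpart of Enneper's formula for the torsion of an asymptotic line. It has the form of Ribaucour's condition for a W-congruence.

*Proof.* (i) Propagate $x(0)$ along the edges. By Lemma 5.2(i), the result does not depend on the path. Each $x(n)$ depends on $x(0)$ through a projective isomorphism, and each ruling has one point at infinity. This proves the claims about $x$.

By (4.7), there are isometries $\hat g(n)$ with $\hat g(0)=1$ and $\hat g(n')=\hat g(n)G(\ell(n),\ell(n'))$. Their determinants are $\chi(\ell(0))\chi(\ell(n))$. Where the determinant is $1$, put $g(n)=\hat g(n)$. Elsewhere let $g(n)$ be $\hat g(n)$ composed on the right with the reflection in $T_{x(n)}Q$. Lemma 5.1 gives (5.7). For $f(n)=g(n)x(n)$ we obtain
$$
f(n')=g(n)G^\tau x(n')=g(n)\,x(n')^\lambda,
$$
as required by Definition 3.1.

(ii) By (5.4), $\nu(n)\times\nu(n')=\tau\,g(n)_*e=\tau\,(f(n')-f(n))$. Moreover, $|\nu|=c|p|$.

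(iii) Consider one elementary quadrilateral of the given bending. By Lemma 5.2(ii) and part (i), its four points $x$ also belong to a bending constructed from rulings. The sides and the diagonals of a quadrilateral are distances within vertex stars, so they depend only on $x$. The two quadrilaterals are therefore congruent.

Since they are not planar, each motion $g(n)$ is determined by the corner at $n$. Hence $g(n)^{-1}g(n')=G^\tau$ on all four edges. Opposite edges have equal twists, by (5.3) and (5.7). If the congruence reverses orientation, all four twists change sign by (5.5). So the product of the twists of adjacent edges is the same for both quadrilaterals.

As $G^+\ne G^-$, every edge of the given bending has a well-defined twist. In direction $i$ it depends only on $n_i$. We can therefore choose rulings $\ell(n)\ni x(n)$ with $\chi(\ell(0))=1$ and $\chi(\ell(n))\chi(\ell(n'))=\tau$ on all edges.

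On a given quadrilateral, start from these rulings $\ell,\ell_1$ and apply Lemma 5.2(ii). The ruling through $x_2$ which it provides is determined by the product of the twists, so it is the chosen $\ell_2$. By (5.3), the resulting ruling through $x_{12}$ is the chosen $\ell_{12}$. Thus (4.6) holds everywhere. Part (i) now produces a bending with the same maps $g(n)^{-1}g(n')$ as the given one. ∎

## 6. Discrete bendings in terms of elliptic functions

In Jacobi form [14], Adler's equation Q4 is $F=0$, where
$$
\begin{aligned}
F(u,u_1,u_2,u_{12};\beta_1,\beta_2)={}&\operatorname{sn}\beta_1\,(uu_1+u_2u_{12})-\operatorname{sn}\beta_2\,(uu_2+u_1u_{12})\\
&-\operatorname{sn}(\beta_1-\beta_2)\,(uu_{12}+u_1u_2)\\
&+\kappa\operatorname{sn}\beta_1\operatorname{sn}\beta_2\operatorname{sn}(\beta_1-\beta_2)\,(1+uu_1u_2u_{12})
\end{aligned}
$$
and $\kappa$ is the modulus. We use one known fact [1, 2, 14]. If this equation is imposed on all six faces of a cube, with one parameter for each direction, then generic values $u,u_1,u_2,u_3$ extend to a solution of all six equations.

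Parametrize the complexified quadric by
$$
x=\frac1{u-v}\Big(\sqrt{a_1}\,(1-uv),\ \ i\sqrt{a_2}\,(1+uv),\ \ \sqrt{a_3}\,(u+v)\Big). \tag{6.1}
$$
The two families of rulings are $u=\mathrm{const}$ and $v=\mathrm{const}$. The real hyperboloid corresponds to $|u|=|v|=1$. The central reflection $\sigma:x\mapsto-x$ interchanges $u$ and $v$.

**Lemma 6.1.** *There are complex numbers $\kappa\ne0,\pm1$ and $\alpha$ such that*
$$
\frac{2a_3}{a_1}=1+\operatorname{cn}\alpha\operatorname{dn}\alpha-\kappa\operatorname{sn}^2\alpha,\qquad
\frac{2a_3}{a_2}=1+\operatorname{cn}\alpha\operatorname{dn}\alpha+\kappa\operatorname{sn}^2\alpha. \tag{6.2}
$$
*With $s=\operatorname{sn}\beta$ and $s'=\operatorname{sn}(\alpha-\beta)$, the curve $j_k^2=1+\lambda/a_k$ is parametrized by*
$$
j_1=\operatorname{sn}\alpha\,\frac{1-\kappa ss'}{s'-s},\quad
j_2=\operatorname{sn}\alpha\,\frac{1+\kappa ss'}{s'-s},\quad
j_3=\frac{s'+s}{s'-s},\quad
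\lambda=\frac{4a_3ss'}{(s'-s)^2}. \tag{6.3}
$$
*The relation $x\sim_\lambda x'$ is equivalent to*
$$
F(u,u',v,v';\beta,\alpha)=0. \tag{6.4}
$$

*Proof.* Put $r_k=a_3/a_k$, $\delta=r_2-r_1\ne0$ and $\omega=r_1+r_2-1$. Equations (6.2) say that $\kappa\operatorname{sn}^2\alpha=\delta$ and $\operatorname{cn}\alpha\operatorname{dn}\alpha=\omega$. They are compatible exactly when
$$
\kappa+\kappa^{-1}=(1+\delta^2-\omega^2)/\delta .
$$
A root $\kappa=\pm1$ would force $r_1$ or $r_2$ to equal $0$ or $1$, which is impossible. The sign of $\operatorname{cn}\alpha\operatorname{dn}\alpha$ is adjusted by replacing $\alpha$ with $2\mathsf K-\alpha$, where $\mathsf K$ is the quarter-period.

The addition theorem gives
$$
s^2+s'^2+2ss'\operatorname{cn}\alpha\operatorname{dn}\alpha=\operatorname{sn}^2\alpha\,(1+\kappa^2s^2s'^2).
$$
Substituting this and (6.2) into (6.3) gives $j_k^2-1=\lambda/a_k$. The curve is irreducible, since the three functions $1+\lambda/a_k$ have distinct zeros. The non-constant elliptic functions (6.3) therefore cover all of it.

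In the coordinates (6.1), relation (2.2) reads
$$
(j_3-1)(uu'+vv')-(j_1+j_2)(uv+u'v')+(j_3+1)(uv'+u'v)+(j_1-j_2)(1+uvu'v')=0 .
$$
Multiplication by $(s'-s)/2$ turns it into (6.4). ∎

By (6.3), replacing $\beta$ with $\alpha-\beta$ replaces $J$ with $\sigma J$.

**Theorem 6.2.** *The equation of rulings is Q4. More precisely, let $\ell(n)$ solve (4.6), and let $w(n)$ be the constant value of $u$ or $v$ on $\ell(n)$. Let $\beta_i$ correspond to $J(\lambda_i)$ under (6.3). Put $\hat\beta_i=\beta_i$ on edges where the family of the ruling is preserved, and $\hat\beta_i=\alpha-\beta_i$ on edges where it changes. Then*
$$
F(w,w_i,w_j,w_{ij};\hat\beta_i,\hat\beta_j)=0. \tag{6.5}
$$
*For generic data, equations (4.6) and (6.5) are equivalent.*

*Proof.* We work over $\mathbb C$. Suppose first that all rulings are of the form $u=\mathrm{const}$. Regard $(\beta_1,\beta_2,u,u_1,u_2,v)$ as free data, and determine $v_1,v_2$ from (6.4). The system (5.6) for $x_{12}$ then has two solutions which are meromorphic in the data.

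- One is given by Lemma 5.2(i), whose proof applies to generic complex data. Its coordinate $u_{12}$ is determined by (4.6).
- The other is given by the consistency of Q4 on a cube with parameters $\beta_1,\beta_2,\alpha$. Its coordinate $u_{12}$ is determined by (6.5).

We compare them at a generic point of the hypersurface $\beta_1=\beta_2$. There $\ell,J_1\ell_1,J_2\ell_2$ are still pairwise transversal, and (4.3) becomes $Y=\lambda_2X_0$. Hence the first solution is holomorphic near this point and takes the value $x_{12}=x$. At the same point,
$$
F=\operatorname{sn}\beta_1\,(u-u_{12})(u_1-u_2),
$$
so the second solution is also holomorphic there and takes the value $x$.

This solution of (5.6) is simple. Indeed, the two planes in (5.6) meet in the polar of the line joining $x_1^{\lambda_1}$ and $x_2^{\lambda_1}$. The latter line lies in $T_xQ$ and generically misses $x$, so it meets $Q$ in two distinct points. The same then holds for its polar.

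By the implicit function theorem, the two solutions coincide near the chosen point. Being meromorphic, they coincide everywhere. Thus (4.6) and (6.5) define the same value $u_{12}$ for generic data. By continuity, (6.5) holds for all real solutions of (4.6).

It remains to treat both families. Applying $\sigma$ to all four rulings if necessary, we may assume that $\ell$ has the form $u=\mathrm{const}$. If $\ell_i$ belongs to the other family, replace $(\ell_i,J_i)$ by $(\sigma\ell_i,\sigma J_i)$. This leaves (4.2) unchanged and replaces $Y$ by $\sigma Y$. It also preserves the values $w$ and changes $\beta_i$ into $\alpha-\beta_i$. This reduces the claim to the case already proved. ∎

Conversely, for any modulus $\kappa\ne0,\pm1$ and generic $\alpha$, equations (6.2) define a complex quadric up to similarity. Hence the general equation Q4, with arbitrary lattice parameters, occurs in Theorem 6.2. Since Q4 does not contain $\alpha$, one solution serves a one-parameter family of quadrics.

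The usual constructions for Q4 now have a geometric meaning. A solution is a net of rulings. By (6.4), its Bäcklund transform with parameter $\alpha$ selects a point on each ruling. The consistency of Q4 is Bianchi's permutability theorem for quadrics.

## 7. The continuum limit

**Theorem 7.1.** *Let $(x,f)$ be a smooth bending of $Q$ on a rectangle $\Omega$ in asymptotic coordinates, normalized by (2.3). For every sufficiently small $\varepsilon>0$ there is a discrete bending $(x^\varepsilon,f^\varepsilon)$ on $\{n\in\mathbb Z^2:\varepsilon n\in\Omega\}$ with the following properties.*

(i) *On the two coordinate axes, $x^\varepsilon(n)=x(\varepsilon n)$.*

(ii) *The twist is $+1$ in the first direction and $-1$ in the second.*

(iii) *Uniformly in $n$,*
$$
|x^\varepsilon(n)-x(\varepsilon n)|+|f^\varepsilon(n)-f(\varepsilon n)|+|\nu^\varepsilon(n)-\nu(\varepsilon n)|=O(\varepsilon^2).
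$$

The parameters are $\lambda_1=\varepsilon^2\gamma(x_\xi,x_\xi)+O(\varepsilon^3)$ and $\lambda_2=\varepsilon^2\gamma(x_\eta,x_\eta)+O(\varepsilon^3)$. As in [8], a change of parametrization becomes a change of the sequences of confocal quadrics. The parameters may vanish or change sign, so ruled bendings are included.

*Proof.* **Step 1. The net on the quadric.** For nearby points $x,x'\in Q$, equation (2.2) has a unique small solution $\lambda=Z(x,x')$, since its $\lambda$-derivative at $x=x'$, $\lambda=0$ is $|p|^2/2$. The function $Z$ is smooth and symmetric. With $\delta=x'-x$ we have $x\cdot A^{-1}x'-1=-\tfrac12\delta\cdot A^{-1}\delta$, so the quadratic part of $Z$ is $\gamma$.

Take global coordinates $y\in\mathbb R^2$ on the universal cover of $Q$, and lift the smooth net. By symmetry,
$$
Z(y-\tfrac12h,\ y+\tfrac12h)=\gamma_y(h,h)+O(|h|^4).
$$
Condition (i) of Definition 3.1 holds, with parameters depending only on $n_i$, if on every quadrilateral
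$$
E_1:=Z(y_2,y_{12})-Z(y,y_1)=0,\qquad E_2:=Z(y_1,y_{12})-Z(y,y_2)=0. \tag{7.1}
$$
Put $y_i=y+\varepsilon d_i$ and $y_{12}=y+\varepsilon d_1+\varepsilon d_2+\varepsilon^2r$. The functions $\varepsilon^{-3}E_i$ are smooth in $(\varepsilon,y,d_1,d_2,r)$, and
$$
\varepsilon^{-3}E_1=2\gamma(d_1,r)+(\partial_{d_2}\gamma)(d_1,d_1)+O(\varepsilon).
$$
The formula for $E_2$ is obtained by interchanging the indices.

Let $(y,d_1,d_2)$ range over a compact neighborhood of the values $(y,y_\xi,y_\eta)$ of the smooth net, chosen so that $d_1,d_2$ remain independent. Since $\gamma$ is non-degenerate, the implicit function theorem solves (7.1) by a smooth function
$$
r=R(\varepsilon,y,d_1,d_2).
$$
For small $\varepsilon$ this is the only solution in a fixed large ball.

Now evaluate $E_1$ on the sampled smooth net, keeping the center of the quadrilateral fixed. The result is odd in $\varepsilon$. Its leading term $\varepsilon^3\partial_\eta\gamma(x_\xi,x_\xi)$ vanishes by Lemma 2.1. Hence $E_1=O(\varepsilon^5)$, and likewise $E_2=O(\varepsilon^5)$. The sampled net therefore satisfies $r=R+O(\varepsilon^2)$.

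Define $y^\varepsilon$ from the sampled values on the axes by $r=R$. In terms of $(y,d_1,d_2)$ this is the recursion
$$
y(n+e_i)=y+\varepsilon d_i,\qquad d_1(n+e_2)=d_1+\varepsilon R,\qquad d_2(n+e_1)=d_2+\varepsilon R.
$$
Let $\mathcal E_k$ be the largest difference between these quantities and those of the sampled net for $n_1+n_2\le k$. As long as the discrete solution stays in the chosen neighborhood,
$$
\mathcal E_{k+1}\le(1+L\varepsilon)\mathcal E_k+L\varepsilon^3,\qquad \mathcal E_0=0,
$$
with a constant $L$ independent of $\varepsilon$. There are $O(1/\varepsilon)$ steps, so $\mathcal E_k=O(\varepsilon^2)$. By induction, the solution never leaves the neighborhood. We obtain $x^\varepsilon$ on the whole rectangle, with errors $O(\varepsilon^2)$ in $y$, $d_1$ and $d_2$.

**Step 2. The motions along short edges.** Let $x,x'$ have coordinates $y$ and $y+\varepsilon d$, with $d\ne0$. Let $\dot x$ be the tangent vector corresponding to $d$. Then $\lambda=O(\varepsilon^2)$. The vectors $e/\varepsilon$ and $e'/\varepsilon$ are smooth in $(\varepsilon,y,d)$ and tend to $\dot x$. By (5.4),
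$$
G^\tau_*p'=\frac{Cp+\tau c^{-2}\,e\times p}{|p|^2},\qquad C=|p|^2+O(\varepsilon).
$$
Thus $G^\tau$ extends smoothly across $\lambda=0$, and (5.4) and (5.5) remain valid there. It has the form
$$
G^\tau=1+\varepsilon H^\tau(\varepsilon,y,d) \tag{7.2}
$$
with a smooth matrix function $H^\tau$.

We determine $H^\tau(0,y,d)$. Since $G^\tau x'-x'=O(\varepsilon^2)$, it is an infinitesimal rotation about $x$, with some angular velocity $\omega$. Further,
$$
G^\tau_*e'-e'=e-e'=\lambda p+O(\varepsilon^3),
$$
so $\omega\times\dot x$ is parallel to $p$. This implies $\omega\perp p$. The last equation in (5.4) gives
$$
c^2\,p\times(\omega\times p+A^{-1}\dot x)=\tau\dot x. \tag{7.3}
$$
The two conditions $\omega\perp p$ and (7.3) determine $\omega$.

The smooth rolling $g$ satisfies the same conditions. From $f=gx$ and $f_\xi=g_*x_\xi$, we see that $g^{-1}g_\xi$ is a rotation about $x$. Its angular velocity satisfies $f_{\xi\xi}=g_*(\omega\times x_\xi+x_{\xi\xi})$. The tangential parts of $f_{\xi\xi}$ and $g_*x_{\xi\xi}$ agree, because the two metrics agree. Hence $\omega\times x_\xi$ is parallel to $p$. Finally, (2.3) is (7.3) with $\tau=1$. The same argument applies to $\eta$ with $\tau=-1$. Therefore
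$$
g^{-1}g_\xi=H^+(0,y,y_\xi),\qquad g^{-1}g_\eta=H^-(0,y,y_\eta). \tag{7.4}
$$

**Step 3. The quadrilaterals close.** Consider a small quadrilateral with $r=R$, and assume first that $\lambda_1\lambda_2(\lambda_1-\lambda_2)\ne0$. Apply Lemma 5.2(ii) with $\chi(\ell_1)=1$, and then Theorem 5.3(i). This gives a sign $\tau$ with
$$
G^+(x,x_1)\,G^\tau(x_1,x_{12})=G^\tau(x,x_2)\,G^+(x_2,x_{12}). \tag{7.5}
$$

Suppose that $\tau=1$. Summing (5.8) around the quadrilateral gives
$$
(\nu_1-\nu_2)\times(\nu_{12}-\nu)=0.
$$
Write $\nu_i=\nu+\varepsilon b_i$. By (7.2), the vectors $b_i$ are bounded and $\nu_{12}=\nu+\varepsilon(b_1+b_2)+O(\varepsilon^2)$. Hence $b_1\times b_2=O(\varepsilon)$.

On the other hand, the vectors $\nu\times b_i$ are the two edges at $f$ divided by $\varepsilon$, so they are uniformly independent. Their vector product is $\det(\nu,b_1,b_2)\,\nu=O(\varepsilon)$. This is a contradiction for small $\varepsilon$, so $\tau=-1$.

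The triples $(x,x_1,x_2)$ with $\lambda_1\lambda_2(\lambda_1-\lambda_2)\ne0$ are dense. By continuity, (7.5) holds with $\tau=-1$ on every quadrilateral of $x^\varepsilon$. We can therefore define $g^\varepsilon$ by $g^\varepsilon(0)=g(0)$ and
$$
g^\varepsilon(n)^{-1}g^\varepsilon(n')=G^{\pm}\big(x^\varepsilon(n),x^\varepsilon(n')\big),
$$
with the sign $+$ in the first direction and $-$ in the second. By (5.4) and (5.5), the net $f^\varepsilon=g^\varepsilon x^\varepsilon$ makes $(x^\varepsilon,f^\varepsilon)$ a discrete bending.

**Step 4. The error.** Along a $\xi$-line of the smooth net, compare the two motions
$$
G^+\big(x(\xi-\tfrac\varepsilon2),x(\xi+\tfrac\varepsilon2)\big)\qquad\text{and}\qquad g(\xi-\tfrac\varepsilon2)^{-1}g(\xi+\tfrac\varepsilon2).
$$
Each is replaced by its inverse when $\varepsilon$ changes sign, so their logarithms are odd in $\varepsilon$. By (7.4), they have the same linear term. Hence they differ by $O(\varepsilon^3)$. The same holds along $\eta$-lines.

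By (7.2) and Step 1, replacing the sampled points with those of $x^\varepsilon$ changes $G^\pm$ by $O(\varepsilon^3)$. A lattice path from the origin to $n$ has $O(1/\varepsilon)$ edges, each contributing a factor $1+O(\varepsilon)$. Consequently,
$$
g^\varepsilon(n)-g(\varepsilon n)=O(\varepsilon^2).
$$
Together with Step 1, this gives the estimates for $f^\varepsilon=g^\varepsilon x^\varepsilon$ and $\nu^\varepsilon=c\,g^\varepsilon_*A^{-1}x^\varepsilon$. ∎

When the parameters are admissible, Theorem 6.2 describes the approximating nets by Q4 with the parameters $(\beta_1,\alpha-\beta_2)$, where $\beta_1$ and $\beta_2$ can be taken small. Thus Q4 plays for the bendings of a general hyperboloid the role that Hirota's equation plays for pseudospherical surfaces (see [10] for the latter theory).
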